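# A short proof of the phase transition in the rank one quaternionic spiked Wishart model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wang proved that the largest eigenvalue of a quaternionic Wishart matrix with one spike has GSE Tracy–Widom, GOE Tracy–Widom or Gaussian fluctuations, according as the spike is below, at or above a threshold. We deduce the whole theorem from the classical results for unspiked matrices by elementary arguments. The main step is a coupling in which the critical quaternionic eigenvalue lies within $O_P(M^{-5/6})$ of the largest eigenvalue of an unspiked *real* Wishart matrix of about twice the size.

## 1. Introduction

### The theorem

Let $M\ge N\ge2$. Let $Z$ be an $N\times M$ quaternion matrix whose $4NM$ real coordinates are independent $\mathcal N(0,1/(4M))$ variables. For $a>-1$ put
$$\Sigma=\operatorname{diag}(1+a,1,\dots,1),\qquad W_a=\Sigma^{1/2}ZZ^*\Sigma^{1/2},$$
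and let $\lambda(a)$ be the largest eigenvalue of the sample covariance matrix $W_a$. Set
$$r=\sqrt{N/M},\qquad \lambda_+=(1+r)^2,\qquad q=\frac{(1+r)^{4/3}}{r^{1/3}(2M)^{2/3}}.$$
Throughout, $M\to\infty$ and $r\to r_\infty\in(0,1]$. In Wang's notation $r=\gamma^{-1}$, which he keeps fixed.

**Theorem** (Wang [W, Theorems 1 and 2]).

1. *If $a\in(-1,r_\infty)$ is fixed, then $\mathbb P(\lambda(a)\le\lambda_++qT)\to F_{\rm GSE}(T)$ for every $T$.*
2. *If $a=r$, then $\mathbb P(\lambda(a)\le\lambda_++qT)\to F_{\rm GSE1}(T)=F_{\rm GOE}(T)$ for every $T$.*
3. *If $a>r_\infty$ is fixed, then*
$$\frac{\sqrt{2M}}{(1+a)\sqrt{1-r^2/a^2}}\Big(\lambda(a)-(1+a)\big(1+r^2/a\big)\Big)\Rightarrow\mathcal N(0,1).$$

*In each case the difference between $\lambda(a)$ and its centering tends to $0$ almost surely.*

Here $F_{\rm GOE}$ and $F_{\rm GSE}$ are the Tracy–Widom distribution functions, normalized as in [W]. The function $F_{\rm GSE1}$ is defined by a Fredholm determinant, recalled in Section 6.

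### Previous proofs

The transition was discovered for complex matrices by Baik, Ben Arous and Péché [BBP]. I know of three treatments of the quaternionic case.

- Wang [W] uses zonal polynomials, skew-orthogonal functions and steepest descent for a matrix kernel. He identifies the critical law through Painlevé II.
- Bloemendal and Virág [BV] prove convergence to the stochastic Airy operator with a Robin boundary condition, for every $\beta>0$ and throughout the critical window. They identify the $\beta=4$ law through a diffusion, a boundary value problem and the Lax pair of Painlevé II. They do not treat part 3.
- Forrester [F13] simplifies and extends Wang's critical result. For a special relation between the dimensions, he recognizes a joint eigenvalue density from symmetrized last passage percolation. He takes its limit from Baik and Rains [BR], and reaches general dimensions through the theorem of [BV].

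Each of these rests on an edge asymptotic analysis of a spiked model.

### What is new

The proof below needs no such analysis. It has three new steps.

- For all $M\ge N$, we realize the spiked quaternionic eigenvalue and an unspiked real eigenvalue as solutions of two equations involving the same random function. At the critical spike the equations nearly agree, and a lower bound on one derivative shows that their solutions do too (Sections 2 and 3).
- Concavity of that function, in a suitable variable, derives the subcritical case from the other two (Section 5).
- The identity $F_{\rm GSE1}=F_{\rm GOE}$ is reduced to one row operation and one column operation, with no Painlevé equation (Section 6).

The supercritical case needs only an explicit test vector (Section 4). The two finite-dimensional lemmas in Section 2 are essentially due to Forrester and Rains, and we prove both.

### Classical inputs

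Sections 2–5 use only the following results from random matrix theory, both about *unspiked* matrices. Write $\Delta(y)=\prod_{i<j}|y_i-y_j|$.

**(R)** Let $X$ be a real $(2N-1)\times(2M+1)$ matrix with independent $\mathcal N(0,1/(2M))$ entries. The eigenvalues $\xi_1>\dots>\xi_{2N-1}>0$ of $XX^{\mathsf T}$ have density proportional to
$$\Delta(\xi)\prod_i\xi_i^{M-N+1/2}e^{-M\xi_i}.\tag{1}$$
Moreover, $(\xi_1-\lambda_+)/q$ converges in law to $F_{\rm GOE}$ [J, Theorem 1.1].

**(Q)** Let $Y$ be $Z$ with its first row deleted. The eigenvalues $\mu_1>\dots>\mu_{N-1}>0$ of $YY^*$ have density proportional to
$$\Delta(\mu)^4\prod_{j<N}\mu_j^{2(M-N)+3}e^{-2M\mu_j}.\tag{2}$$
Moreover, $(\mu_1-\lambda_+)/q$ converges in law to $F_{\rm GSE}$ [RRV, Theorem 1.4]. In the notation of [RRV], this is the law of $2^{2/3}TW_4$.

For the densities see [F10, Chapter 3]. The two limits predate [W], where they are quoted as background. Our bounded shifts of the dimensions move the usual centerings by only $O(1/M)=o(q)$.

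We write $O_P(c_M)$ for a random quantity that is tight after division by $c_M$, and $o_P(c_M)$ if the quotient tends to $0$ in probability.

## 2. The coupling

Let $\Gamma_s$ be the law on $(0,\infty)$ with density proportional to $x^{s-1}e^{-2Mx}$. It has mean $s/(2M)$ and variance $s/(2M)^2$. The parameter $s$ adds under independent sums, and $|Z_{ij}|^2\sim\Gamma_2$. We write $\mu=(\mu_1,\dots,\mu_{N-1})$ and put $\mu_N=0$.

The first lemma is the usual secular equation; compare [FR05] and [F13, §3.1].

**Lemma 1.** *Let $\mu,g_1,\dots,g_N$ be independent, where $\mu$ has density (2), $g_j\sim\Gamma_2$ for $j<N$, and $g_N\sim\Gamma_{2(M-N+1)}$. Put*
$$f(x)=\sum_{j=1}^N\frac{g_j}{x-\mu_j}.$$
*The eigenvalues of $W_a$ are distributed as the $N$ solutions of $f(x)=1/(1+a)$. Exactly one solution exceeds $\mu_1$.*

*Proof.* Let $z$ be the first row of $Z$. The eigenvalues of $W_a$ are the nonzero eigenvalues of $Z^*\Sigma Z=Y^*Y+(1+a)z^*z$.

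Pass to an orthonormal eigenbasis of $Y^*Y$. By unitary invariance, $z$ keeps its law and remains independent of $Y$. Put $g_j=|z_j|^2$ for $j<N$ and $g_N=\sum_{j\ge N}|z_j|^2$. A further rotation within each eigenspace turns $z$ into $(\sqrt{g_1},\dots,\sqrt{g_N},0,\dots,0)$.

So $W_a$ has the same eigenvalues as the real $N\times N$ matrix with entries $\mu_i\delta_{ij}+(1+a)\sqrt{g_ig_j}$. Its characteristic polynomial is $(1-(1+a)f(x))\prod_{j\le N}(x-\mu_j)$. Finally, $f$ decreases from $\infty$ to $0$ on $(\mu_1,\infty)$. ∎

The second lemma is a form of the Forrester–Rains relation between orthogonal and symplectic ensembles [FR01, FR05]; see also [F24, §3.3]. The change of variables is that of Dixon and Anderson [F10, §4.2].

**Lemma 2.** *Let $\xi$ have density (1), and put $x_i=\xi_{2i-1}$ for $i\le N$ and $\mu_j=\xi_{2j}$ for $j<N$. Define $w_1,\dots,w_N$ by*
$$\frac{p(y)}{Q(y)}=1-2\sum_{j=1}^N\frac{w_j}{y-\mu_j},\qquad p(y)=\prod_{i=1}^N(y-x_i),\quad Q(y)=\prod_{j=1}^N(y-\mu_j).\tag{3}$$
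*Then $\mu,w_1,\dots,w_N$ are independent, $\mu$ has density (2), $w_j\sim\Gamma_2$ for $j<N$, and $w_N\sim\Gamma_{M-N+3/2}$.*

*Proof.* Fix $\mu$. We have $2w_j=-p(\mu_j)/Q'(\mu_j)$, which is positive because $x_1>\mu_1>\dots>x_N>\mu_N$. Conversely, for any positive weights the rational function in (3) has one zero above $\mu_1$ and one in each gap between its poles. So $x\mapsto w$ is a bijection from the interlacing region onto $(0,\infty)^N$.

Let $\Pi=\prod_{j<N}\mu_j$ and $D=\Delta(\mu_1,\dots,\mu_N)=\Pi\,\Delta(\mu)$. Then $\prod_{j\le N}|Q'(\mu_j)|=D^2$ and $|Q'(0)|=\Pi$. The map from $x$ to the nonleading coefficients of $p$ has absolute Jacobian $\Delta(x)$. The map from these coefficients to the values $p(\mu_j)$ has absolute Jacobian $D$. Hence
$$dw=2^{-N}D^{-1}\Delta(x)\,dx.$$
Also,
$$\Delta(\xi)=\Delta(x)\Delta(\mu)\prod_{j<N}|p(\mu_j)|=\Delta(x)\Delta(\mu)\,\frac{D^2}{\Pi}\prod_{j<N}2w_j.$$
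Together these give
$$\Delta(\xi)\,d\xi=\text{const}\cdot\Delta(\mu)^4\,\Pi^2\prod_{j<N}w_j\;d\mu\,dw.$$
The residue of (3) at $0$ and its expansion at $\infty$ give
$$\prod_i\xi_i=2\Pi^2w_N,\qquad \sum_i\xi_i=2\sum_j\mu_j+2\sum_jw_j.$$
Substituting in (1), the density of $(\mu,w)$ is proportional to
$$\Big(\Delta(\mu)^4\,\Pi^{2(M-N)+3}e^{-2M\sum_j\mu_j}\Big)\Big(\prod_{j<N}w_je^{-2Mw_j}\Big)\Big(w_N^{M-N+1/2}e^{-2Mw_N}\Big).\qquad∎$$

The weights in the two lemmas differ in law only at the pole $0$. So start from the real spectrum $\xi$ and define $\mu,w$ by Lemma 2. Take an independent $h\sim\Gamma_{M-N+1/2}$ and set
$$g_j=w_j\quad(j<N),\qquad g_N=w_N+h.$$
Then $(\mu,g)$ has the law required in Lemma 1, which lets us realize every $\lambda(a)$ on this probability space. Since $p(\xi_1)=0$, we obtain
$$\boxed{\;f(\lambda(a))=\frac1{1+a},\qquad f(\xi_1)=\frac12+\frac h{\xi_1},\qquad \lambda(a),\ \xi_1>\mu_1.\;}\tag{4}$$

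We read these equations in the variable $t=1/(x-\mu_1)$. For $t>0$ let
$$\varphi(t)=f(\mu_1+1/t)=g_1t+\sum_{j=2}^N\frac{g_jt}{1+(\mu_1-\mu_j)t}.$$
Each term is increasing and concave, so
$$\varphi\text{ is concave},\qquad\varphi'\ge g_1.\tag{5}$$
Write $t_a=1/(\lambda(a)-\mu_1)$ and $t_*=1/(\xi_1-\mu_1)$.

## 3. The critical case

We have $h=(1-r^2)/2+O_P(M^{-1/2})$ by Chebyshev's inequality, and $\xi_1=(1+r)^2+O_P(M^{-2/3})$ by (R). Thus (4) gives
$$\varphi(t_*)=\frac12+\frac{1-r^2}{2(1+r)^2}+O_P(M^{-1/2})=\frac1{1+r}+O_P(M^{-1/2})=\varphi(t_r)+O_P(M^{-1/2}).$$
The positive variable $2Mg_1$ has a law independent of $M$, so $1/g_1=O_P(M)$. By (5),
$$|t_r-t_*|=O_P(M^{1/2}).$$
On the other hand, $1/t_*=\xi_1-\mu_1=O_P(M^{-2/3})$ by (R) and (Q). Hence $t_r/t_*=1+O_P(M^{-1/6})$, and therefore
$$\frac1{t_r}=O_P(M^{-2/3}),\qquad \lambda(r)-\xi_1=\frac1{t_*}\Big(\frac{t_*}{t_r}-1\Big)=O_P(M^{-5/6}).\tag{6}$$
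Since $M^{-5/6}=o(q)$, (R) shows that $(\lambda(r)-\lambda_+)/q$ converges in law to $F_{\rm GOE}$. This is the limit in part 2. We check in Section 6 that it equals $F_{\rm GSE1}$.

## 4. The supercritical case

Fix $a>r_\infty$ and put
$$\ell=1+a,\qquad\rho=r/a,\qquad\theta=\sqrt{\ell(1+r\rho)}.$$
Then $\theta^2$ is the centering in part 3. For large $M$, the ratio $\rho$ is bounded away from $1$, and
$$\theta^2-\lambda_+=(a-r)^2/a\quad\text{is bounded away from }0.\tag{7}$$

**Bidiagonal form.** We use the standard reduction [DE, BV]. Rotate the columns of $\Sigma^{1/2}Z$ so that its first row becomes $(b_1,0,\dots,0)$ with $b_1>0$. Then rotate rows $2,\dots,N$ so that the rest of the first column becomes $(b_2,0,\dots,0)^{\mathsf T}$ with $b_2>0$. By unitary invariance, the lower right block again has independent Gaussian entries and is independent of $b_1,b_2$.

Repeating gives a bidiagonal matrix with independent positive entries $b_1,\dots,b_{2N-1}$, where
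$$b_1^2/\ell\sim\Gamma_{2M},\qquad b_k^2\sim\Gamma_{2N-k}\ \ (k\text{ even}),\qquad b_k^2\sim\Gamma_{2M-k+1}\ \ (k\ge3\text{ odd}).$$
Let $J$ be the symmetric tridiagonal $2N\times2N$ matrix with zero diagonal and off-diagonal entries $b_k$. Its eigenvalues are the positive and negative square roots of those of $W_a$.

Define $J_0$ in the same way from $(c_1,c_2,\dots)=(\sqrt\ell,r,1,r,1,\dots)$, and let $\varepsilon_k=\sqrt{2M}(b_k-c_k)$. Apart from a factor $\sqrt\ell$ when $k=1$, we have $\varepsilon_k=\sqrt G-\sqrt n$. Here $n\in\{2M,2N\}$, and $G$ is a gamma variable of rate $1$ with shape in $[n-k,n]$. The bound $|\sqrt G-\sqrt n|\le|G-n|/\sqrt n$ and the central limit theorem give
$$\mathbb E\varepsilon_k^2\le\ell(1+k^2),\qquad\varepsilon_1\Rightarrow\mathcal N(0,\ell/4),\qquad\varepsilon_k\Rightarrow\mathcal N(0,1/4)\ \ (k\ge2\text{ fixed}).\tag{8}$$

**A test vector.** Set
$$v_1=\sqrt\ell/\theta,\qquad v_{2i}=\rho^{i-1},\qquad v_{2i+1}=\ell\rho^i/\theta\quad(i\ge1).$$
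The identities $\theta^2=\ell(1+r\rho)$ and $\ell\rho=r+\rho$ give $c_{k-1}v_{k-1}+c_kv_{k+1}=\theta v_k$ for all $k\ge1$, with the first term absent when $k=1$. Also,
$$\sum_{k\ge1}v_k^2=\frac2{1-\rho^2},\qquad v_1v_2=\frac{\sqrt\ell}\theta,\qquad v_kv_{k+1}=\frac{\ell\rho^{k-1}}\theta\quad(k\ge2).$$
Let $u$ be $(v_1,\dots,v_{2N})$ scaled to unit length. Then $\|(J_0-\theta)u\|$ is exponentially small, and the entries of $u$ decay geometrically, uniformly for large $M$. Put $m=\langle u,Ju\rangle$. By (8),
$$\|(J-\theta)u\|=O_P(M^{-1/2}),\qquad \sqrt{2M}\,(m-\theta)=2\sum_{k<2N}\varepsilon_ku_ku_{k+1}+o(1).$$
The summands are independent, and by (8) the tails of the sum are small in $L^1$, uniformly in $M$. So the sum is asymptotically centered normal, and $\sqrt{2M}(m-\theta)$ has asymptotic variance
$$(1-\rho^2)^2\,\frac{\ell^2}{4\theta^2}\sum_{k\ge1}\rho^{2k-2}=\frac{\ell^2(1-\rho^2)}{4\theta^2},\tag{9}$$
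evaluated at $r=r_\infty$.

**The error.** We use the argument of Temple's inequality. Let $s=\sqrt{\lambda(a)}$ be the top eigenvalue of $J$, and let $\tau=(\theta+1+r)/2$. By Lemma 1, (Q) and (7), with probability tending to $1$ all other eigenvalues of $J$ are at most $\tau$. On that event $(J-s)(J-\tau)$ is positive semidefinite. Evaluating its quadratic form at $u$ gives
$$(s-m)(m-\tau)\le\|(J-m)u\|^2\le\|(J-\theta)u\|^2=O_P(1/M).$$
Now $s\ge m$, and $m-\tau$ converges in probability to a positive constant. Hence $s=m+O_P(1/M)$, and
$$\lambda(a)-\theta^2=2\theta(m-\theta)+O_P(1/M).$$
Together with (9), this proves part 3.

## 5. The subcritical case and almost sure convergence

Return to the coupling (4), and fix $-1<a<r_\infty<a'$. For large $M$ we have $t_{a'}<t_r<t_a$. Since $\varphi$ is concave,
$$\frac{t_a-t_r}{t_r-t_{a'}}\ge\frac{\varphi(t_a)-\varphi(t_r)}{\varphi(t_r)-\varphi(t_{a'})}=\frac{(r-a)(1+a')}{(a'-r)(1+a)}\ge\frac{r-a}{a'-r}.$$
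By part 3, (7) and (Q), we have $t_{a'}=O_P(1)$. So $t_{a'}/t_r=o_P(1)$ by (6), and
$$\frac{t_a}{t_r}\ge\frac{r_\infty-a}{a'-r_\infty}-o_P(1).$$
The left side does not involve $a'$, which may be taken arbitrarily close to $r_\infty$. Therefore $t_r/t_a=o_P(1)$, and by (6),
$$\lambda(a)-\mu_1=\frac{t_r}{t_a}\cdot\frac1{t_r}=o_P(M^{-2/3}).$$
Part 1 now follows from (Q).

In all three cases we have shown convergence of $\lambda(a)$ in probability. The norm $\sqrt{\lambda(a)}=\|\Sigma^{1/2}Z\|$ is an $O(M^{-1/2})$-Lipschitz function of independent standard Gaussians. By Gaussian concentration, it differs from its median by more than $\delta$ with probability at most $2e^{-cM\delta^2}$ for some $c>0$. The Borel–Cantelli lemma gives almost sure convergence.

## 6. Wang's determinant equals $F_{\rm GOE}$

It remains to match our critical limit with the formula in [W]. Let
$$K(x,y)=\int_0^\infty\operatorname{Ai}(x+s)\operatorname{Ai}(y+s)\,ds,\qquad B(x)=\int_x^\infty\operatorname{Ai}(s)\,ds,$$
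$$S(x,y)=\tfrac12K(x,y)-\tfrac14\operatorname{Ai}(x)B(y)+\tfrac12\operatorname{Ai}(x).$$
Wang defines $F_{\rm GSE1}(T)=\sqrt{\det(I-P)}$, where
$$P(x,y)=\begin{pmatrix}S(x,y)&-\partial_yS(x,y)\\[2pt] \tfrac12B(y)-\int_x^\infty S(s,y)\,ds&S(y,x)\end{pmatrix}.$$
This kernel acts on $V_+\oplus V_-$, where $V_\pm=L^2((T,\infty),e^{\pm2\epsilon x}dx)$ and $\epsilon>0$. The weights express the conjugation used in [W] to make $P$ trace class.

Write $\langle u,v\rangle=\int_T^\infty uv$, and let $u\otimes v$ be the operator with kernel $u(x)v(y)$. Let $H$ have kernel $\operatorname{Ai}(x+y-T)$ on $(T,\infty)$. Then
$$K=H^2,\qquad K(\cdot,T)=H\operatorname{Ai},\qquad\sigma:=1-B=(I-H)1.$$
We use two classical facts, both recorded in [FS]. The first is that $\|H\|<1$ on $L^2(T,\infty)$. The second is Forrester's formula [F00] for the GOE law,
$$F_{\rm GOE}(T)^2=\det(I-K-\operatorname{Ai}\otimes\,\sigma).\tag{10}$$

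**Factorization.** As in [TW], we use that the first row of $P$ is the $x$-derivative of the second. For the second column this follows from $(\partial_x+\partial_y)K=-\operatorname{Ai}\otimes\operatorname{Ai}$. The second row tends to $(\frac12B(y),\frac12\operatorname{Ai}(y))$ as $x\to\infty$. Hence $P=LR$, where
$$R=\begin{pmatrix}S&-\partial_yS\\ \frac12\langle B,\cdot\rangle&\frac12\langle\operatorname{Ai},\cdot\rangle\end{pmatrix},\qquad L(v,c)=(v,u),\quad u(x)=c-\int_x^\infty v.$$

The map $L:V_+\oplus\mathbb R\to V_+\oplus V_-$ is bounded. The kernels $\operatorname{Ai}(x+y-T)$ and $\operatorname{Ai}'(x+y-T)$ decay superexponentially, so they are Hilbert–Schmidt between any of the spaces $V_\pm$. Since $K$ and $\partial_yK$ are products of two such operators, $R$ is trace class. Thus $\det(I-P)=\det(I-RL)$.

Put $\kappa=B(T)/2$ and $d=u(T)=c-\langle1,v\rangle$. Integration by parts gives
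$$\begin{aligned}RL(v,c)&=\big(2Sv-c\,S(\cdot,\infty)+d\,S(\cdot,T),\ \ \langle B,v\rangle+\kappa d\big)\\&=\big(Kv+\tfrac12\langle\sigma,v\rangle\operatorname{Ai}+\tfrac d2(H-\kappa)\operatorname{Ai},\ \ \langle B,v\rangle+\kappa d\big).\end{aligned}$$
The substitution $(v,d)\mapsto(v,c)$ has determinant $1$, so
$$\det(I-P)=\det\begin{pmatrix}I-K-\frac12\operatorname{Ai}\otimes\,\sigma&\frac12(\kappa-H)\operatorname{Ai}\\ \langle\sigma,\cdot\rangle&1-\kappa\end{pmatrix}.$$

**Two elementary operations.** Add $\frac12\operatorname{Ai}$ times the second row to the first. This gives
$$\det(I-P)=\det\begin{pmatrix}I-K&\frac12(I-H)\operatorname{Ai}\\ \langle\sigma,\cdot\rangle&1-\kappa\end{pmatrix}.$$
Let $v_0=\frac12(I-H)^{-1}\operatorname{Ai}$. It lies in $V_+$ because $v_0=\frac12\operatorname{Ai}+Hv_0$, and it satisfies
$$(I-K)v_0=\tfrac12(I+H)\operatorname{Ai},\qquad\langle\sigma,v_0\rangle=\langle1,(I-H)v_0\rangle=\kappa.$$
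Add the first column, applied to $v_0$, to the second column. By (10),
$$\det(I-P)=\det\begin{pmatrix}I-K&\operatorname{Ai}\\ \langle\sigma,\cdot\rangle&1\end{pmatrix}=\det(I-K-\operatorname{Ai}\otimes\,\sigma)=F_{\rm GOE}(T)^2.$$
So $F_{\rm GSE1}=F_{\rm GOE}$, and the theorem is proved. ∎

**Remark.** Estimate (6) uses the limits in (R) and (Q) only through tightness. Combined with [BV, Theorem 1.1], it proves the identity $F_{4,0}(2^{-2/3}x)=F_{1,\infty}(x)$ between the Neumann $\beta=4$ and Dirichlet $\beta=1$ stochastic Airy laws, without a formula for either side. Bloemendal and Virág obtain this by comparing their formula for $F_{4,0}$ with the Tracy–Widom formula for $F_{1,\infty}$, and remark that they lack an independent proof.
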